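\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sh}{\mathrm{Sh}_{\K}}
\newcommand{\Shb}{\mathrm{Sh}_{\K,\Sigma}}
\newcommand{\Vcan}{\widetilde{V}^{\mathrm{can}}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Cas}{C_{\mathfrak{g}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
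\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Coherent cohomology without Eisenstein series]{Coherent cohomology and automorphic forms without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Su's theorem that automorphic forms compute the cohomology of canonically extended automorphic vector bundles on toroidal compactifications of Shimura varieties. The earlier proof rests on Franke's acyclicity theorem, and through it on Langlands' theory of Eisenstein series. We replace these by a finiteness property of the automorphic Schwartz space under Hecke operators at one prime, and conclude with Serre duality and the Artin--Rees lemma.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

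On a compact arithmetic quotient, Hodge theory represents cohomology classes by automorphic forms. Without compactness the relation between the two is much less direct. For local systems, Borel conjectured \cite{Borel83} and Franke proved \cite{Franke} that the cohomology is still the relative Lie algebra cohomology of the space $\cA(G)$ of all automorphic forms.

A Shimura variety $\Sh$ also carries automorphic vector bundles $\widetilde V$, attached to representations $V$ of a parabolic subgroup $P_h\subseteq G_\CC$. Mumford \cite{Mumford} and Harris \cite{Harris89} extended them canonically to the toroidal compactifications $\Shb$. Mumford identified the sections of these extensions with automorphic forms, and Harris \cite{Harris90} developed the automorphic theory of their higher cohomology. The counterpart of Franke's theorem in all degrees is due to Su \cite{Su}. We reprove it in the same generality (see Theorem \ref{main}):

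\begin{Thm*}[Su]
For every finite-dimensional representation $V$ of $P_h$ and every admissible toroidal compactification $\Shb$ there are Hecke-equivariant isomorphisms
\[H^i(\Shb,\Vcan)\cong H^i_{(\mathfrak p_h,K_h)}(\cA(G)^\K\otimes V).\]
\end{Thm*}

Su's proof, the only one we know of, has three steps. He resolves $\Vcan$ by forms whose derivatives all have moderate growth. He then makes the growth uniform, using semigroups of operators on weighted $L^2$-spaces. Finally he passes to automorphic forms by quoting the acyclicity theorem of \cite{Franke}, which depends on Langlands' spectral decomposition.

The proof below needs neither the second step nor Franke's theorem, and constant terms and Eisenstein series do not occur in it. Let $\cS^\bullet$ be the complex of $\widetilde V^*$-valued $(n,\bullet)$-forms of Schwartz class on $\Sh$, where $n=\dim\Sh$, and let $\cD^\bullet$ be its \emph{algebraic} dual. Integration gives two maps
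\[\left\{\begin{matrix}\text{Dolbeault complex}\\ \text{of $\Vcan$ on $\Shb$}\end{matrix}\right\}\longrightarrow\cD^\bullet\longleftarrow\left\{\begin{matrix}\text{$\widetilde V$-valued $(0,\bullet)$-forms with}\\ \text{automorphic components}\end{matrix}\right\},\]
and we show that both are quasi-isomorphisms. For the left one this is Serre duality, once $\cS^\bullet$ is known to compute the cohomology of the Serre dual of $\Vcan$. That takes two short lemmas: the boundary charts can be chosen polynomial, so that all changes of frame are semialgebraic, and $\db$ can be inverted by a convolution.

The right map is the inclusion of the vectors that are finite under the Casimir operator and certain Hecke operators $T_1,\dots,T_r$ at an auxiliary prime $p$. If $\cS^\bullet$ consisted of finitely generated modules over a noetherian ring, the Artin--Rees lemma would finish the proof. Our main point, Theorem \ref{finite}, is that this is nearly so: modulo any nonzero polynomial in the Casimir operator, $\cS^\bullet$ is locally finitely generated over the ring of entire functions of $T_1,\dots,T_r$. The reason is visible on the modular curve, where Dirac measures satisfy
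\[\delta_z=T_p\,\delta_{z/p}-\sum_{b=0}^{p-1}\delta_{(z+pb)/p^2}.\]
If $z$ is high in the cusp, all points on the right are lower. By iteration, the Hecke operators generate every rapidly decreasing measure from measures on one compact set, and there ellipticity provides the finiteness.

Several ingredients have a history. Harris \cite{Harris90} used rapidly decreasing forms for the Serre dual of $\Vcan$. Dolbeault lemmas with growth conditions go back to Harris--Phong \cite{HP}, and Burgos Gil--Kramer--K\"uhn \cite{BKK} express such conditions on all derivatives as polynomial growth in logarithmic coordinates. Real algebraic geometry already enters the growth estimates of \cite{Su}. Studying automorphic forms through the Schwartz space is Casselman's programme \cite{Casselman}, and the use of a parametrix as in Lemma \ref{param} goes back to Duflo--Labesse \cite{DL}. That Hecke operators control growth in the cusps is an old observation, compare Averbuch \cite{Averbuch}. The results closest to Theorem \ref{finite} are the finite generation over a local Hecke algebra known for function fields \cite{Xue}, and the local finiteness theorem for automorphic forms that Bernstein--Lapid \cite{BL} prove by Fredholm theory. We are not aware of an earlier appearance of Theorem \ref{finite} itself, or of this use of it.

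The paper is arranged as follows. Section \ref{s1} recalls the objects in the theorem, and Section \ref{s2} sets up the Schwartz space. Section \ref{s3} treats the left map above. Section \ref{s4} proves the finiteness theorem, and Section \ref{s5} applies it to the right map.

\section*{Notations and conventions}

$\A$ and $\A_f$ denote the ad\`eles and finite ad\`eles of $\Q$. Gothic letters denote Lie algebras, complexified unless a subscript names another field; $\mathfrak U(-)$ is the enveloping algebra and $\mathfrak Z(-)$ its centre. We write $f\ll g$ if $f\leq cg$ for a constant $c$, and $f\asymp g$ if $f\ll g\ll f$. The algebraic dual of a vector space $E$ is $E^*$, and the continuous dual is $E'$. A vector is \emph{finite} under a set of operators if it lies in a finite-dimensional stable subspace.

\section{Automorphic vector bundles and their extensions}\label{s1}

This section fixes the setting and puts the boundary charts in the form we need.

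\subsection{Automorphic vector bundles}\label{avb}

Let $(G,X)$ be a Shimura datum and $n=\dim_\CC X$. We keep the standing hypotheses of \cite{Su}: $G$ is connected, the maximal $\Q$-split torus $A_G$ of its centre is also maximal $\R$-split there, and levels $\K\subseteq G(\A_f)$ are neat. Fix $h\in X$, with connected component $D\subseteq X$ and stabilizer $K_h\subseteq G(\R)$. Write the Hodge decomposition as $\mathfrak g=\mathfrak p_+\oplus\mathfrak k_h\oplus\mathfrak p_-$, and let $P_h\subseteq G_\CC$ have Lie algebra $\mathfrak p_h=\mathfrak k_h\oplus\mathfrak p_-$. We view $D$ as an open subset of $G(\CC)/P_h(\CC)$.

Let $G(\A)^1$ be the common kernel of the ad\`elic absolute values of the $\Q$-characters of $G$, so that $G(\A)=A_G(\R)^\circ\times G(\A)^1$. Let $\mathfrak m_G$ be the Lie algebra of $G(\R)^1=G(\R)\cap G(\A)^1$, and put $K_o=K_h\cap G(\R)^1$ and $\mathfrak p_o=\mathfrak p_h\cap\mathfrak m_G$. Then $K_o$ is compact, and
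\[Y:=G(\Q)\backslash G(\A)/A_G(\R)^\circ\K=G(\Q)\backslash G(\A)^1/\K\]
is a principal $K_o$-bundle over $\Sh=G(\Q)\backslash(X\times G(\A_f)/\K)$. We write $\cA$ for the space $\cA(G)^{A_G(\R)^\circ\K}$ of automorphic forms on $Y$, that is, of smooth functions of moderate growth which are finite under $K_o$ and $\mathfrak Z(\mathfrak m_G)$.

Let $V$ be a finite-dimensional holomorphic, hence algebraic, representation of $P_h(\CC)$. The bundle $G(\CC)\times^{P_h(\CC)}V$ gives rise to the holomorphic bundle $\widetilde V$ on $\Sh$. Pulling a $\widetilde V$-valued form back to $Y$ and evaluating it on left-invariant vector fields, we get finitely many functions on $Y$, its \emph{components}. For a module $M$ over $\mathfrak m_G$ and $K_o$ let
\[C^i(M):=\Hom_{K_o}(\textstyle\bigwedge^i\mathfrak p_-,M\otimes V)\]
be the standard complex for $H^i_{(\mathfrak p_o,K_o)}(M\otimes V)$; only $K_o$-finite vectors enter it. Taking components identifies the Dolbeault complex of $\widetilde V$ with $C^\bullet(C^\infty(Y))$ \cite[4.2.3]{Harris90}.

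Thus $C^\bullet(\cA)$ is the complex of forms with automorphic components. Pulled back to $G(\A)$ rather than $G(\A)^1$, the same forms make up the complex which defines $H^i_{(\mathfrak p_h,K_h)}(\cA(G)^\K\otimes V)$. For $g\in G(\A_f)$ and $\K'\subseteq g\K g^{-1}$, right translation gives a finite covering $t_g:\mathrm{Sh}_{\K'}\to\Sh$, and $g$ acts by pulling forms back along $t_g$. On functions on $G(\A)$ this is right translation. On functions on $Y$ it is right translation combined with the action on $V$ of $a_g^{-1}$, where $a_g$ is the $A_G(\R)^\circ$-part of $g$; following \cite{Su} we write $V_o$ for $V$ with this action.

\subsection{Toroidal compactifications and canonical extensions}\label{tor}

Call an admissible toroidal compactification $\Shb$ \emph{SNC} if its cones are generated by parts of lattice bases; it is then smooth, and its boundary $Z$ has normal crossings. We use the following standard facts \cite{AMRT}, \cite[\S\S2, 4]{Harris89}, \cite[2.4]{Harris90}.

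\begin{itemize}
\item[(a)] Any two admissible $\Sigma$ have a common SNC refinement, and pullback to a refinement is an isomorphism on $H^i(\Shb,\Vcan)$.
\item[(b)] Given $\Sigma$, the map $t_g$ extends to $\mathrm{Sh}_{\K',\Sigma'}\to\Shb$ for a suitable SNC $\Sigma'$, and $t_g^*\Vcan=\Vcan$. These pullbacks define the Hecke action.
\item[(c)] Each point of an SNC compactification has a neighbourhood of the following kind. There are a commutative unipotent $\Q$-subgroup $U\subseteq G$ and a lattice $U_\Z\subseteq U(\Q)$, with basis $\exp N_1,\dots,\exp N_m$, such that $U(\CC)D$ is a principal $U(\CC)$-bundle. So $U_\Z\backslash U(\CC)D$ is a principal $(\CC^\times)^m$-bundle. The neighbourhood is an open subset of the associated $\CC^m$-bundle, in which $Z$ is the union of the coordinate hyperplanes. Off $Z$ it lies in $U_\Z\backslash D$ and maps to $\Sh$ by $x\mapsto[x,g_f]$, for some $g_f\in G(\A_f)$. The $U(\CC)$-invariant local frames of $\widetilde V$ extend to frames of $\Vcan$.
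\end{itemize}

By (a) we may and do assume that $\Shb$ is SNC.

\begin{Lem}\label{chart}
For each $x\in\Shb$ there are $g_f\in G(\A_f)$, commuting nonzero nilpotent elements $N_1,\dots,N_s\in\mathfrak g_\Q$ and a polynomial map $\Psi:\CC^n\to G(\CC)$ of the form
\[\Psi(w)=\exp(w_1N_1+\dots+w_sN_s)\,\psi(w_{s+1},\dots,w_n)\]
with the following properties. We have $\Psi(w)h\in D$ on
\[\Pi:=\{w:\im w_j\geq0\text{ for }j\leq s,\ |w_j|\leq1\text{ for }j>s\}.\]
In the variables $z_j=e^{2\pi iw_j}$ $(j\leq s)$, $z_j=w_j$ $(j>s)$, the map $w\mapsto[\Psi(w)h,g_f]$ extends to a chart centred at $x$, defined near the closed unit polydisc, in which $Z=\{z_1\cdots z_s=0\}$. The sections $[\Psi(w),v]$, for $v$ in a basis of $V$, extend to a frame of $\Vcan$.
\end{Lem}

\begin{proof}
In (c), let the first $s$ fibre coordinates be those that vanish at $x$, and put $U_x=\exp(\CC N_1+\dots+\CC N_s)$. Then $x$ is the limit of $\exp(\sum_{j\leq s}w_jN_j)g_0h$, as all $\im w_j\to+\infty$, for some point $g_0h\in U(\CC)D$. Choose $L_{s+1},\dots,L_n\in\mathfrak p_+$ so that $\psi=g_0\exp(\sum_{j>s}w_jL_j)$ defines a transversal to the $U_x$-orbit at $g_0h$. A transversal is a local section of the principal $U_x$-bundle $U(\CC)D$, so the $z_j$ are coordinates at $x$. The frame given by $\Psi$ is $U_x$-invariant, so it differs from a $U(\CC)$-invariant frame by an invertible holomorphic matrix in $z_{s+1},\dots,z_n$ alone. Finally, translate $w_1,\dots,w_s$ and rescale the other variables to make the chart contain the closed unit polydisc.
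\end{proof}

\section{The Schwartz space}\label{s2}

Here we introduce a height on $Y$ and the spaces of rapidly decreasing functions and measures that it defines.

\subsection{A height function}

Let $P_0$ be a minimal $\Q$-parabolic subgroup of $G$, $A_0\subseteq P_0$ a maximal $\Q$-split torus, $M_0$ its centralizer and $\alpha_1,\dots,\alpha_r$ the simple roots. Let $P_j\supseteq P_0$ be the maximal parabolic subgroup whose nilradical $\mathfrak n_j$ contains the root $\alpha_j$, and let $\mathfrak n_0$ be the nilradical for $P_0$. Put $A_0^+=\{a\in A_0(\R)^\circ:\alpha_j(a)\geq1\text{ for all }j\}$. By reduction theory there is a compact set $\mathcal C\subseteq G(\A)$ with
\begin{equation}\label{siegel}
G(\A)=G(\Q)A_0^+\mathcal C.
\end{equation}
Indeed, a Siegel set surjects onto $G(\Q)\backslash G(\A)$ \cite[I.2.1]{MW}, and $a^{-1}\omega a$ stays bounded for $a\in A_0^+$ when $\omega\subseteq P_0(\A)$ is compact.

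Let $e\in E:=\bigwedge^{\dim\mathfrak n_0}\mathfrak g_\Q$ span the top exterior power of $\mathfrak n_0$. The group $P_0$ acts on $e$ by a character $\chi$, the sum of the positive roots with multiplicities. A $\K$-stable lattice in $\mathfrak g_\Q$ and a Euclidean norm on $\mathfrak g_\R$ give norms on $\mathfrak g$ and $E$ at every place; let $\|\cdot\|$ be their product. For $g\in G(\A)$ put
\[\eta_0(g):=\|g^{-1}e\|^{-1},\qquad\eta(g):=\sup_{\gamma\in G(\Q)}\eta_0(\gamma g).\]
If $\|u\|$ denotes the product of the local operator norms of $u\in G(\A)$ on $E$, then
\begin{equation}\label{lip}
\eta_0(gu)\leq\|u\|\,\eta_0(g),\qquad\eta(gu)\leq\|u\|\,\eta(g).
\end{equation}

\begin{Lem}\label{height}
Let $g=ac$ with $a\in A_0^+$ and $c\in\mathcal C$.
\begin{itemize}
\item[(i)] $\eta(g)\asymp\chi(a)$. Hence $\eta$ is a continuous function on $Y$ with positive infimum and compact sublevel sets.
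\item[(ii)] $\eta_0(\gamma g)\ll\eta(g)/\alpha_j(a)$ for $\gamma\in G(\Q)\smallsetminus P_j(\Q)$.
\item[(iii)] $\|\Ad(g')^{-1}N\|\gg\eta(g')^{-1}$ for all $g'\in G(\A)$ and all nonzero $N\in\mathfrak g_\Q$.
\end{itemize}
\end{Lem}

\begin{proof}
The factor $c$ only affects the constants, and by (\ref{siegel}) we may take $g'=a$. Fix a basis of $\mathfrak g_\Q$ consisting of $A_0$-weight vectors, and the corresponding basis of monomials of $E$. If a rational vector $v$ has a nonzero coordinate of weight $\nu$, the product formula for that coordinate gives
\[\|a^{-1}v\|\gg\nu(a)^{-1}.\]
For every weight $\nu$ of $\mathfrak g$ or $E$, the difference $\chi-\nu$ is a sum of positive roots, so $\nu(a)\leq\chi(a)$. This proves (iii) and $\eta(a)\ll\chi(a)$, while $\eta(a)\geq\eta_0(a)\asymp\chi(a)$. The rest of (i) follows from (\ref{lip}) and $1\leq\alpha_j(a)\leq\chi(a)$.

If some monomial in $\gamma^{-1}e$ omits a basis vector of $\mathfrak n_j$, its weight satisfies $\nu(a)\leq\chi(a)/\alpha_j(a)$, which gives (ii). Otherwise $\mathfrak n_j\wedge\gamma^{-1}e=0$, so $\mathfrak n_j\subseteq\Ad(\gamma)^{-1}\mathfrak n_0$. Taking orthogonals for the Killing form we get $P_0\subseteq\gamma P_j\gamma^{-1}$, and hence $\gamma\in P_j(\Q)$.
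\end{proof}

By (i), moderate growth in the usual sense means $|f|\ll\eta^N$ for some $N$. We write $C^\infty_{\mathrm{umg}}$ for the space of functions on $Y$ of uniformly moderate growth, those for which a single $N$ works for all derivatives by $\mathfrak U(\mathfrak m_G)$.

\subsection{Rapid decrease and convolution}

\begin{Def}
The \emph{Schwartz space} $S$ consists of the smooth functions $f$ on $Y$ with $\sup\eta^N|Lf|<\infty$ for all $N\geq0$ and $L\in\mathfrak U(\mathfrak m_G)$. The space $\cM$ consists of the complex Borel measures $m$ on $Y$ with $\|m\|_N:=\int\eta^N\,d|m|<\infty$ for all $N\geq 0$.
\end{Def}

Both are Fr\'echet spaces. The invariant measure of $Y$ is finite and gives inclusions $S\subseteq\cM$ and $C^\infty_{\mathrm{umg}}\subseteq S'$. By (\ref{lip}), a compactly supported distribution $\xi$ on $G(\R)^1$ acts on $S$ and on $C^\infty_{\mathrm{umg}}$ through right translations; we denote this convolution operator by $R_\xi$.

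For $\kappa\in C_c^\infty(G(\R)^1)$ the operator $R_\kappa$ has a smooth kernel $k(x,y)$, a constant multiple of $\sum_{\gamma\in G(\Q)}(\kappa\otimes1_\K)(x^{-1}\gamma y)$. The sum is empty unless $\eta(x)\asymp\eta(y)$, and it has $\ll\eta(y)^{N_0}$ terms for a fixed $N_0$ \cite[I.2.4]{MW}. So all invariant derivatives of $k$ are $\ll\eta(y)^{N_0}$, and therefore
\begin{equation}\label{smoothing}
R_\kappa:\cM\to S\text{ is continuous},\qquad\ell\circ R_\kappa\in C^\infty_{\mathrm{umg}}\text{ for all }\ell\in S'.
\end{equation}
Here $\ell\circ R_\kappa$ is represented by the function $y\mapsto\ell(k(\cdot,y))$.

Take an invariant symmetric form on $\mathfrak m_{G,\R}=\mathfrak k_{o,\R}\oplus\mathfrak p_\R$ which is negative definite on the first summand of this Cartan decomposition and positive definite on the second. Let $\Delta_{\mathfrak k}$ and $\Delta_{\mathfrak p}$ be the sums of squares of orthonormal bases of the summands, and put
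\[\Cas:=\Delta_{\mathfrak p}-\Delta_{\mathfrak k}\in\mathfrak Z(\mathfrak m_G),\qquad\Delta:=\Delta_{\mathfrak p}+\Delta_{\mathfrak k}.\]
Both commute with $K_o$ and are symmetric on $S$ for the $L^2$-product. Their difference is a scalar on each $K_o$-isotypic component, and $\Delta$ is elliptic.

\begin{Lem}\label{param}
For every nonzero polynomial $q$ there are compactly supported distributions $\xi,\xi'$ and functions $\kappa,\kappa'\in C_c^\infty(G(\R)^1)$ such that
\[q(\Delta)R_\xi=1-R_\kappa,\qquad R_{\xi'}q(\Delta)=1-R_{\kappa'}.\]
\end{Lem}

\begin{proof}
Left and right convolution by $q(\Delta)$ are elliptic differential operators on $G(\R)^1$. Each has a fundamental solution near the identity, smooth away from the identity. Multiply these by a cutoff function to get $\xi$ and $\xi'$.
\end{proof}

\section{A fine resolution of the Serre dual}\label{s3}

Let $\cS^j$ be the space of $\widetilde V^*$-valued $(n,j)$-forms on $\Sh$ with components in $S$:
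\[\cS^j=\Hom_{K_o}(\textstyle\bigwedge^n\mathfrak p_+\otimes\bigwedge^j\mathfrak p_-,S\otimes V^*).\]
On components, $\db$ is a matrix with entries in $\mathfrak U(\mathfrak m_G)$, so $\cS^\bullet$ is a complex of Fr\'echet spaces. Put $\cD^i:=(\cS^{n-i})^*$, with differential $\ell\mapsto(-1)^{i+1}\ell\circ\db$. For a $\widetilde V$-valued $(0,i)$-form $\varphi$ we consider the functional
\begin{equation}\label{pair}
\omega\longmapsto\int_{\Sh}\varphi\wedge\omega\qquad(\omega\in\cS^{n-i}).
\end{equation}
If $\theta$ is a scalar $(n,n-1)$-form with components in $S$, then $\int\db\theta=0$, because invariant derivatives of Schwartz functions have integral zero. Hence (\ref{pair}) defines a chain map to $\cD^\bullet$ on any complex of forms $\varphi$ whose products with elements of $\cS^\bullet$ have components in $S$. One such complex is $C^\bullet(C^\infty_{\mathrm{umg}})$. In this section we prove:

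\begin{Prop}\label{serre}
The cohomology of $\cS^\bullet$ is finite-dimensional, and \eqref{pair} is a quasi-isomorphism from the Dolbeault complex of $\Vcan$ on $\Shb$ to $\cD^\bullet$.
\end{Prop}

\subsection{Schwartz forms in a chart}

Fix a chart as in Lemma \ref{chart} and put $\langle w\rangle=1+\sum_{j\leq s}\im w_j$. By the \emph{coefficients} of a $\widetilde V^*$-valued $(n,j)$-form we mean those with respect to the frame given by $\Psi$ and the forms $dw_1\wedge\dots\wedge dw_n\wedge d\overline w_I$.

\begin{Lem}\label{compare}
On any open subset of the unit polydisc, the components of a form satisfy the estimates defining $S$ if and only if all derivatives of its coefficients in $w,\overline w$ are $O(\langle w\rangle^{-N})$ for every $N$.
\end{Lem}

\begin{proof}
By periodicity we may add the conditions $|\operatorname{Re}w_j|\leq1$ to the definition of $\Pi$. The solvable factor of an Iwasawa decomposition of $G^{\mathrm{der}}(\R)$ acts simply transitively on $D$; let $b(w)$ be its element with $b(w)h=\Psi(w)h$. The map $b$ is smooth and semialgebraic near $\Pi$, and $(w,k)\mapsto b(w)kg_f$ is a local diffeomorphism from $\Pi\times K_o$ onto the part of $Y$ above the polydisc.

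Two invertible matrices relate the two sets of estimates. One expresses a basis of $\mathfrak m_G$ through $\partial/\partial w_j$, $\partial/\partial\overline w_j$ and a basis of $\mathfrak k_o$. The other expresses components through coefficients. Both are built algebraically from $k$, from $b$ and its first derivatives, and from $b^{-1}\Psi\in P_h(\CC)$. So they, their inverses and all derivatives of these are continuous and semialgebraic on $\Pi\times K_o$. A continuous semialgebraic function on a closed semialgebraic set is bounded by a polynomial \cite[2.6.2]{BCR}, here by a multiple of a power of $\langle w\rangle$. By the Leibniz rule it remains to show that, for some $N$,
\[\langle w\rangle\ll\eta(b(w)kg_f)\ll\langle w\rangle^N.\]

The upper bound follows from (\ref{lip}), since $b$ is polynomially bounded. For the lower bound fix $j\leq s$ and put $N'=\Ad(b(w))^{-1}N_j$. The holomorphic map
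\[\zeta\longmapsto\exp(\zeta N')h=b(w)^{-1}\exp(\zeta N_j)\Psi(w)h\]
sends the disc $|\zeta|<\im w_j$ into $D$, which is a bounded domain. By Cauchy's estimate its derivative at $0$, the $\mathfrak p_+$-part of $N'$, is $O(1/\im w_j)$. Since $N'$ is real, the same holds for its $\mathfrak p_\R$-part. Since $N'$ is nilpotent, it is isotropic for the Killing form, so its $\mathfrak k_o$-part has the same length as its $\mathfrak p_\R$-part. Thus $N'=O(1/\im w_j)$, and Lemma \ref{height}(iii) gives $\eta(b(w)kg_f)\gg\im w_j$. Also $\eta\gg1$.
\end{proof}

\subsection{A Dolbeault lemma}

For $W\subseteq\Shb$ open, let $\mathscr S^j(W)$ consist of the smooth $\widetilde V^*$-valued $(n,j)$-forms on $W\smallsetminus Z$ that satisfy the estimates of Lemma \ref{compare} near each point of $W$. This is a sheaf, and by compactness $\mathscr S^j(\Shb)=\cS^j$.

\begin{Lem}\label{dolb}
$\mathscr S^\bullet$ is a fine resolution of $\mathcal W:=\Omega^n_{\Shb}\otimes(\Vcan)^*$, and it contains the Dolbeault resolution of $\mathcal W$.
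\end{Lem}

\begin{proof}
We work at the centre of a chart. For $j\leq s$ the field $\partial/\partial w_j=2\pi iz_j\,\partial/\partial z_j$ is smooth across $Z$. So $\mathscr S^\bullet$ is stable under multiplication by smooth functions on $\Shb$, and hence fine. Moreover
\[dz_1\wedge\dots\wedge dz_n=(2\pi i)^sz_1\cdots z_s\,dw_1\wedge\dots\wedge dw_n,\]
and $z_1\cdots z_s$ decays exponentially in $\langle w\rangle$. So $\mathscr S^\bullet$ contains the Dolbeault resolution. A bounded holomorphic coefficient tending to zero along $Z$ extends across $Z$ and is divisible by $z_1\cdots z_s$, so the kernel of $\db$ on $\mathscr S^0$ is $\mathcal W$.

For exactness we use the usual induction on the variables. Let $\omega$ be a closed germ of positive degree involving only $d\overline w_1,\dots,d\overline w_m$ among the $d\overline w_j$. Write $\omega=d\overline w_m\wedge\omega_1+\omega_2$ with $\omega_1,\omega_2$ free of $d\overline w_m$. The coefficients are holomorphic in $w_{m+1},\dots,w_n$. Let $\beta$ be a smooth function of $z_m$ with small support, equal to $1$ near $0$. Let $\theta$ be the convolution of $\beta\omega_1$, in the variable $w_m$, with the following fundamental solution $\varepsilon$ of $\partial/\partial\overline w_m$:
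\[\varepsilon(\zeta)=\frac1{\pi\zeta}\ \text{ on }\CC\quad(m>s),\qquad\varepsilon(\zeta)=\frac{2i}{1-e^{-2\pi i\zeta}}\ \text{ on }\CC/\Z\quad(m\leq s).\]
The second kernel is locally integrable, bounded as $\im\zeta\to-\infty$ and exponentially small as $\im\zeta\to+\infty$. So for $N\geq2$ and $\im\zeta\geq0$, integration over the upper half of the cylinder gives
\[\int_{\im u\geq0}|\varepsilon(\zeta-u)|\,(1+\im u)^{-N}\,|du\wedge d\overline u|\ll(1+\im\zeta)^{1-N}.\]
All derivatives in $w,\overline w$ commute with convolution, and the weight $\langle w\rangle$ may be replaced by $\prod_{j\leq s}(1+\im w_j)$. Hence in both cases $\theta$ is a germ of $\mathscr S^\bullet$, holomorphic in $w_{m+1},\dots,w_n$. Where $\beta=1$, the form $\omega-\db\theta$ involves only $d\overline w_1,\dots,d\overline w_{m-1}$, and we conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{serre}]
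A smooth $\Vcan$-valued form on $\Shb$ has coefficients with bounded derivatives in $w,\overline w$. By Lemma \ref{compare}, for $V$ and for the trivial representation, its products with elements of $\cS^\bullet$ have components in $S$. So (\ref{pair}) is a chain map. By Lemma \ref{dolb} the Dolbeault complex of $\mathcal W$ is a quasi-isomorphic subcomplex of $\cS^\bullet$. The map induced by (\ref{pair}) is therefore the map
\[H^i(\Shb,\Vcan)\longrightarrow H^{n-i}(\Shb,\mathcal W)^*\]
given by integrating smooth forms over the compact complex manifold $\Shb$. By Serre duality \cite{Serre} it is an isomorphism of finite-dimensional spaces.
\end{proof}

\section{A finiteness theorem}\label{s4}

Let $\cO$ be the ring of entire functions on $\CC^r$ and $\mathfrak m_\lambda=(z_1-\lambda_1,\dots,z_r-\lambda_r)$ the maximal ideal of a point $\lambda$. We call an $\cO$-module \emph{locally finitely generated} if its algebraic localization at every $\mathfrak m_\lambda$ is finitely generated. Below we let $\cO$ act on $S$ through Hecke operators, and prove:

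\begin{Thm}\label{finite}
For every nonzero polynomial $q$, the $\cO$-module $S/q(\Delta)S$ is locally finitely generated.
\end{Thm}

\subsection{Lowering the height with Hecke operators}

Fix a maximal $\Q$-torus $T_0\supseteq A_0$. Choose a prime $p$ that splits completely in a splitting field of $T_0$ and is so large that
\begin{itemize}
\item $G\supseteq P_0\supseteq T_0$ extend to a reductive group, a parabolic subgroup and a split maximal torus over $\Z_p$;
\item $\K=K_p\K^p$ with $K_p=G(\Z_p)$;
\item the $p$-components of the elements of $\mathcal C$ lie in $K_p$.
\end{itemize}
Let $\mathcal C^p$ be obtained from $\mathcal C$ by replacing these components by $1$. By (\ref{siegel}) the set $\mathfrak S:=A_0^+\mathcal C^p$ surjects onto $Y$.

Let $\mu_j$ be a cocharacter of $A_0$ with $\langle\alpha_j,\mu_j\rangle>0$ and $\langle\alpha_k,\mu_j\rangle=0$ for $k\neq j$, and put $\tau_j=\mu_j(p)\in G(\Q_p)$. Let $T_j$ be the Hecke operator on $\cM$ given by $T_jm=\int T_j\delta_x\,dm(x)$, where
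\[T_j\delta_g=\sum_{vK_p\subseteq K_p\tau_j^{-1}K_p}\delta_{gv}.\]
On $S$ it is the usual operator of the double coset $K_p\tau_jK_p$. The $T_j$ commute with $G(\R)^1$, and with each other because the spherical Hecke algebra is commutative. By (\ref{lip}) they are bounded for each of the seminorms defining $S$ and $\cM$. So $\cO$ acts on both spaces, by substituting $T_j$ for $z_j$ in power series.

Let $\mathcal R_j$ be a set of representatives for the cosets other than $K_p$ in $\tau_jK_p\tau_j^{-1}K_p/K_p$. The definition of $T_j$ can be rewritten as
\begin{equation}\label{rec}
\delta_g=T_j\delta_{g\tau_j}-\sum_{u\in\mathcal R_j}\delta_{gu}.
\end{equation}

\begin{Lem}\label{descent}
If $g\in\mathfrak S$ and $\eta(g)$ is sufficiently large, there is a $j$ such that $\eta(gu)\leq\eta(g)/p$ for all $u\in\mathcal R_j\cup\{\tau_j\}$.
\end{Lem}

\begin{proof}
Write $g=ac$ and choose $j$ with $\alpha_j(a)$ maximal. By Lemma \ref{height}(i), $\alpha_j(a)$ tends to infinity with $\eta(g)$. So Lemma \ref{height}(ii) and (\ref{lip}) give $\eta_0(\gamma gu)\leq\eta(g)/p$ for all $\gamma\notin P_j(\Q)$, once $\eta(g)$ is large. It remains to prove that
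\begin{equation}\label{local}
\eta_0(\gamma gu)\leq\eta_0(\gamma g)/p\qquad(\gamma\in P_j(\Q)).
\end{equation}

Write $\mu=\mu_j$ and $\tau=\tau_j$. Choose a Borel subgroup over $\Z_p$ between $T_0$ and $P_0$, with unipotent radical $N_B$; then $\mu$ is dominant. We use the triangularity of the Satake transform \cite[4.4.4]{BT}, \cite[\S4.2]{Cartier}: the set of cocharacters $\nu$ of $T_0$ for which
\[N_B(\Q_p)\nu(p)^{-1}K_p\cap K_p\tau^{-1}K_p\neq\emptyset\]
is stable under the Weyl group, $\mu-\nu$ is a sum of positive coroots for each of them, and for $\nu=\mu$ the intersection is $\tau^{-1}K_p$.

Such a $\nu\neq\mu$ satisfies $\langle\chi,\mu-\nu\rangle\geq1$. Indeed $\chi$ is zero on the coroots of $M_0$ and positive on the other positive coroots, so otherwise $\mu-\nu$ would be a sum of positive coroots of $M_0$. The longest element $w_0$ of the Weyl group of $M_0$ fixes $\mu$, so $\mu-w_0\nu$ would be a nonzero sum of negative coroots, which is impossible.

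By the Iwasawa decomposition of the Levi subgroup of $P_j$, we have $\gamma\in P_0(\Q_p)l$ for some $l\in K_p$ commuting with $\tau$. Let $\sigma$ be the cocharacter with $lu\in N_B(\Q_p)\sigma(p)K_p$. As $g$ has trivial $p$-component,
\[\frac{\eta_0(\gamma gu)}{\eta_0(\gamma g)}=\frac{\|e\|_p}{\|(lu)^{-1}e\|_p}=p^{-\langle\chi,\sigma\rangle}.\]
If $u=\tau$, then $\sigma=\mu$. If $u\in\mathcal R_j$, then $\tau^{-1}lu$ lies in $K_p\tau^{-1}K_p$ but not in $\tau^{-1}K_p$, so $\sigma=\mu-\nu$ with $\nu\neq\mu$ as above. In both cases $\langle\chi,\sigma\rangle\geq1$, which proves (\ref{local}).
\end{proof}

\begin{Cor}\label{decomp}
There are a compact set $Y_0\subseteq Y$ and operators $B_0,\dots,B_r$ on $\cM$ such that, with $\Phi$ denoting restriction of measures to $Y_0$,
\[1=\Phi+B_0+\sum_{j=1}^rT_jB_j.\]
Each $B_j$ sends measures on $\{\eta\leq t\}$ to measures on $\{\eta\leq t/p\}$, and $\|B_jm\|_N\leq c\,p^{-N}\|m\|_N$ with $c$ independent of $N$.
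\end{Cor}

\begin{proof}
Let $Y_0$ be a sublevel set of $\eta$ outside which Lemma \ref{descent} applies. As $\mathfrak S$ is $\sigma$-compact, $\mathfrak S\to Y$ has a Borel section. For $x\notin Y_0$ take (\ref{rec}) with $g$ given by this section and with the least $j$ allowed by the lemma, and integrate against $dm(x)$. This gives the identity, with each $B_j$ a finite signed sum of push-forwards along Borel maps that are defined on parts of $Y\smallsetminus Y_0$ and divide $\eta$ by at least $p$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

Put $Q=S/q(\Delta)S$ and let $R=R_\kappa$ be as in Lemma \ref{param}. By (\ref{smoothing}), $R:\cM\to S$ is continuous and $\cO$-linear, and $R$ induces the identity on $Q$.

Let $\cO(\cM)$ be the $\cO$-module of power series $F=\sum_\beta z^\beta m_\beta$ with coefficients in $\cM$ for which all the norms $\|F\|_{\rho,N}=\sum_\beta\rho^{|\beta|}\|m_\beta\|_N$ are finite. Evaluation $\pi(F)=\sum_\beta T^\beta m_\beta$ is an $\cO$-linear map $\cO(\cM)\to\cM$. So is
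\[\Theta:\cO(\cM)\longrightarrow Q,\qquad F\longmapsto[R\pi(F)].\]
The map $\Theta$ is surjective, since it sends a constant $f\in S$ to $[f]$. It also satisfies $\Theta(RF)=\Theta(F)$.

Put $B=B_0+\sum_jz_jB_j$, acting on $\cO(\cM)$. Its norm for $\|\cdot\|_{\rho,N}$ is at most $c(1+r\rho)p^{-N}$. This is less than $1$ when $N$ is large in terms of $\rho$, and those norms dominate the others. So $1-B$ is inverted by its Neumann series. Corollary \ref{decomp} says that $\pi\circ(1-B)=\pi\circ\Phi$. Hence
\begin{equation}\label{J}
\Theta=\Theta\circ J,\qquad J:=R\,\Phi\,(1-B)^{-1}.
\end{equation}

The operator $R\Phi$ maps $\cM$ continuously to the smooth functions supported in a fixed compact set $Y_1$. Let $H=L^2(Y_1)\subseteq\cM$, and let $\cO(H)$ be the module of entire $H$-valued functions. Since $J$ takes values in $\cO(H)$, (\ref{J}) shows that $Q$ is a quotient of $\cO(H)/(1-J)\cO(H)$. On $H$ the Neumann series terminates, because $\eta$ is bounded above on $Y_1$ and has positive infimum on $Y$. So $J$ acts on $\cO(H)$ as a polynomial $J(z)$. Its coefficients are smoothing operators with compact support, hence of trace class.

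Now fix $\lambda\in\CC^r$. Choose an operator $L$ of finite rank on $H$ with $\|J(\lambda)-L\|<1$, and put $\Lambda(z)=1-J(z)+L$. By the theory of Fredholm determinants \cite[Chapters 3 and 5]{Simon}, $d(z)=\det\Lambda(z)$ is entire, $d(\lambda)\neq0$, and there is an entire family of bounded operators $\Lambda^\sharp(z)$ with $\Lambda(z)\Lambda^\sharp(z)=d(z)$. For $F\in\cO(H)$ we obtain
\[d\cdot F=(1-J)\Lambda^\sharp F+L\Lambda^\sharp F.\]
So $d\cdot Q$ lies in the $\cO$-submodule generated by the finite-dimensional space $\Theta(LH)$. As $d\notin\mathfrak m_\lambda$, this space generates the localization of $Q$ at $\mathfrak m_\lambda$.\qed

\medskip
We let $\cO$ and $\mathfrak Z(\mathfrak m_G)$ act on $\cS^\bullet$ through components. These actions commute with each other and with $\db$.

\begin{Cor}\label{finiteS}
For every nonzero polynomial $q$, the $\cO$-modules $\cS^j/q(\Cas)\cS^j$ are locally finitely generated.
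\end{Cor}

\begin{proof}
As a module over $\cO[\Cas]$, the space $\cS^j$ is a direct summand of a finite sum of $K_o$-isotypic components of $S$. Each component is a direct summand of $S$ on which $\Cas$ and $\Delta$ differ by a scalar.
\end{proof}

\section{The comparison with automorphic forms}\label{s5}

The operators $\Cas,T_1,\dots,T_r$ act on $\cD^\bullet$ by transposition. Let $\cD^\bullet_{\mathrm{fin}}$ be the subcomplex of vectors finite under them. We show that it is the complex $C^\bullet(\cA)$ and that it carries all the cohomology of $\cD^\bullet$.

\begin{Prop}\label{auto}
The map \eqref{pair} identifies $C^\bullet(\cA)$ with $\cD^\bullet_{\mathrm{fin}}$.
\end{Prop}

\begin{proof}
Up to a constant, (\ref{pair}) contracts the components of $\varphi$ and $\omega$ and integrates over $Y$. So it extends to an identification of $C^\bullet(S')$ with the subcomplex of continuous functionals in $\cD^\bullet$.

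By Harish-Chandra's theorem \cite[Theorem 1]{HC}, the automorphic forms on $Y$ that have given $K_o$-types and are killed by a given ideal of finite codimension in $\mathfrak Z(\mathfrak m_G)$ form a finite-dimensional space. Hecke operators preserve this space, so $C^\bullet(\cA)\subseteq\cD^\bullet_{\mathrm{fin}}$.

Conversely, let $\ell\in(\cS^j)^*$ be finite. It is killed by an ideal $I=(q(\Cas),q_1(T_1),\dots,q_r(T_r))$ with all the polynomials nonzero. The module $\cS^j/I\cS^j$ is the sum of its localizations at finitely many $\mathfrak m_\lambda$, and each of these is killed by a power of $\mathfrak m_\lambda$. By Corollary \ref{finiteS} it is finite-dimensional. Its dual is stable under $\mathfrak Z(\mathfrak m_G)$, so $\ell$ is finite under $\mathfrak Z(\mathfrak m_G)$. Moreover $I\cS^j$ is the image of a continuous map of Fr\'echet spaces and has finite codimension, so it is closed and $\ell$ is continuous.

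The components of $\ell$ are thus elements of $S'$ finite under $K_o$ and $\mathfrak Z(\mathfrak m_G)$. Each is killed by a nonzero polynomial in $\Delta$, so by Lemma \ref{param} it equals its composite with some $R_\kappa$. By (\ref{smoothing}) it lies in $C^\infty_{\mathrm{umg}}$, and so in $\cA$.
\end{proof}

For a module $M$ over $\CC[z_1,\dots,z_r]$, let $M[\lambda]$ be the generalized eigenspace at $\lambda\in\CC^r$.

\begin{Lem}\label{AR}
Subquotients of locally finitely generated $\cO$-modules are locally finitely generated, and on such modules the functor $Q\mapsto Q^*[\lambda]$ is exact.
\end{Lem}

\begin{proof}
We first recall why the localization $\cO_{\mathfrak m_\lambda}$ is noetherian. Given an ideal $I\subseteq\cO$, choose $f_1,\dots,f_k\in I$ generating the same ideal as $I$ in the noetherian ring of germs at $\lambda$. For $f\in I$, the sheaf of relations among $f,f_1,\dots,f_k$ is coherent by Oka's theorem, so it is generated by global sections by Cartan's Theorem A. Hence there is a relation $af=\sum a_if_i$ in $\cO$ with $a(\lambda)\neq0$. So the $f_i$ generate $I\cO_{\mathfrak m_\lambda}$. This gives the first assertion.

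The functor $Q^*[\lambda]=\bigcup_k(Q/\mathfrak m_\lambda^kQ)^*$ is left exact and depends only on the localization of $Q$. We may therefore take $Q_1\subseteq Q$ finitely generated over $\cO_{\mathfrak m_\lambda}$. By the Artin--Rees lemma, a functional on $Q_1$ that kills $\mathfrak m_\lambda^kQ_1$ also kills $Q_1\cap\mathfrak m_\lambda^lQ$ for large $l$. It then extends to $Q/\mathfrak m_\lambda^lQ$.
\end{proof}

\begin{Prop}\label{qis}
The inclusion $\cD^\bullet_{\mathrm{fin}}\subseteq\cD^\bullet$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
We pass through the subcomplex of vectors finite under $\Cas$,
\[\cD_1^i=\bigcup_{q\neq0}\big(\cS^{n-i}/q(\Cas)\cS^{n-i}\big)^*.\]

Let $c\in\CC$. Since $\Cas$ is symmetric for an inner product, $\Cas-c$ and its square have the same kernel on $\cS^j$. By linear algebra their transposes have the same image on the algebraic dual. This means that $\cD^i=(\Cas-c)\cD^i+\ker(\Cas-c)$. So every $\Cas-c$ is surjective on $\cD^\bullet/\cD_1^\bullet$, and it is clearly injective there. On the other hand $H^i(\cD^\bullet)$ is finite-dimensional by Proposition \ref{serre}, so the long exact sequence shows that $H^i(\cD^\bullet/\cD_1^\bullet)$ is a torsion $\CC[\Cas]$-module. It therefore vanishes, and $H^i(\cD_1^\bullet)=H^i(\cD^\bullet)$.

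By Corollary \ref{finiteS} and Lemma \ref{AR}, on the dual of $\cS^\bullet/q(\Cas)\cS^\bullet$ taking cohomology commutes with taking the generalized eigenspace at $\lambda$. Both operations commute with direct limits. So the inclusion induces $H^i(\cD_1^\bullet[\lambda])\cong H^i(\cD_1^\bullet)[\lambda]$. Now sum over $\lambda$. On the left $\bigoplus_\lambda\cD_1^\bullet[\lambda]=\cD^\bullet_{\mathrm{fin}}$, and on the right we get all of $H^i(\cD_1^\bullet)$, which is finite-dimensional.
\end{proof}

We can now prove the theorem, in the precise form given in \cite[\S5]{Su}.

\begin{Thm}\label{main}
For every admissible toroidal compactification there are isomorphisms
\[H^i(\Shb,\Vcan)\cong H^i_{(\mathfrak p_o,K_o)}(\cA\otimes V)=H^i_{(\mathfrak p_h,K_h)}(\cA(G)^\K\otimes V).\]
They are Hecke-equivariant, and they induce $G(\A_f)$-equivariant isomorphisms
\[\varinjlim_\K H^i(\Shb,\Vcan)\cong H^i_{(\mathfrak p_o,K_o)}(\cA(G)^{A_G(\R)^\circ}\otimes V_o).\]
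Moreover, $C^\bullet(\cA)\subseteq C^\bullet(C^\infty_{\mathrm{umg}})$ is a quasi-isomorphism.
\end{Thm}

\begin{proof}
By \ref{tor}(a) we may take $\Sigma$ to be SNC. By Propositions \ref{serre}, \ref{auto} and \ref{qis}, the map (\ref{pair}) identifies both sides of the first isomorphism with $H^i(\cD^\bullet)$.

Let $t_g$ be as in \ref{tor}(b). Summation over the fibres of $t_g$ is a chain map $t_{g*}$ from the complex $\cS^\bullet$ of level $\K'$ to that of level $\K$, and
\[\int t_g^*\varphi\wedge\omega=\int\varphi\wedge t_{g*}\omega.\]
So on both sides $t_g^*$ corresponds to the transpose of $t_{g*}$. The isomorphisms therefore commute with all $t_g^*$, and in particular with refinements. This gives the $G(\A_f)$-equivariant isomorphism of the limits. Since taking $\K$-invariants is exact, the groups of level $\K$ are the $\K$-invariants in the limits, and the Hecke algebra acts compatibly on them.

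For the last assertion consider the inclusions
\[C^\bullet(\cA)\subseteq C^\bullet(C^\infty_{\mathrm{umg}})\subseteq C^\bullet(S')\subseteq\cD^\bullet,\]
whose composite is a quasi-isomorphism. The Fr\'echet complex $\cS^\bullet$ has finite-dimensional cohomology, so its differentials have closed range. By the open mapping and Hahn--Banach theorems the third inclusion is then a quasi-isomorphism. It remains to show that $C^\bullet(M)$ is acyclic for $M=S'/C^\infty_{\mathrm{umg}}$. By Lemma \ref{param} and (\ref{smoothing}) every $\Delta-c$ is bijective on $M$, so every $\Cas-c$ is bijective on $C^\bullet(M)$. By long exact sequences we may assume $V$ irreducible, so that $\mathfrak p_-$ acts trivially on it and the cohomology is $(H^i(\mathfrak p_-,M)\otimes V)^{K_o}$. The Casselman--Osborne lemma \cite{CO} says that $\mathfrak Z(\mathfrak m_G)$ acts on $H^i(\mathfrak p_-,M)$ through a homomorphism to $\mathfrak Z(\mathfrak k_o)$. Hence $\Cas$ acts on the cohomology by a scalar, and the cohomology vanishes.
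\end{proof}

\begin{Rmk}
The isomorphism matches a coherent class with an automorphic class exactly when they have the same integrals against all closed forms in $\cS^{n-i}$. In particular it does not depend on $p$. It agrees with the isomorphism of \cite{Su}, because (\ref{pair}) is also a chain map on the complex of moderately growing forms used there.
\end{Rmk}

\end{document}
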